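\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bO}{\partial\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of $L^p$ Solvability for the\\ Stokes--Neumann Problem in Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Geng and Shen on the $L^p$ Neumann problem for the Stokes equations in a bounded convex domain in $\R^d$. It uses neither square functions nor the self-improvement of reverse H\"older inequalities. It also raises the upper bound for $p$ from $\frac{2(d-1)}{d-2}+\e$ to $\frac{4(d-1)}{d-2}$. The same argument gives the $W^{1,p}$ estimates.
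\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded convex domain with outer unit normal $n$ and surface measure $\sigma$. We consider the Neumann problem
\begin{equation}\label{NP}
\left\{
\begin{aligned}
-\Delta u+\nabla\phi=0,\quad \dv u&=0 &&\text{in }\Omega,\\
\frac{\partial u}{\partial n}-\phi n&=g &&\text{on }\bO,\\
(\nabla u)^*,\ \phi^*&\in L^p(\bO).
\end{aligned}
\right.
\end{equation}
Here $w^*(z)$ is the supremum of $|w|$ over $\Gamma(z)=\{x\in\Omega:|x-z|<C_0\delta(x)\}$, where $\delta(x)=\dist(x,\bO)$ and $C_0=C_0(\Omega)$ is a large constant. Boundary values are limits within $\Gamma(z)$, for a.e.\ $z$. Problem \eqref{NP} is called \emph{uniquely solvable} if each $g\in L^p(\bO;\R^d)$ of mean zero admits exactly one solution, modulo constants in $u$, and
\begin{equation}\label{est}
\|(\nabla u)^*\|_{L^p(\bO)}+\|\phi^*\|_{L^p(\bO)}\le C(d,p,\Omega)\,\|g\|_{L^p(\bO)}.
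\end{equation}

Our purpose is to give a simple proof of the following theorem.

\begin{thm}\label{main}
For every bounded convex domain $\Omega\subset\R^d$ there is $\e>0$ such that \eqref{NP} is uniquely solvable whenever
\begin{equation}\label{range}
\left\{
\begin{aligned}
1<&\ p<\infty &&\text{for }d=2,\\
1<&\ p<8 &&\text{for }d=3,\\
\frac{2(d-1)}{d+1}-\e<&\ p<\frac{4(d-1)}{d-2} &&\text{for }d\ge4.
\end{aligned}
\right.
\end{equation}
\end{thm}

\begin{remark}\label{known}
Theorem \ref{main} contains the main theorem of Geng and Shen \cite[Theorem 1.1]{GS}, which has the same lower bounds and, for $d\ge3$, the upper bound $\frac{2(d-1)}{d-2}+\e$. Convexity matters only for $p>2$. In any bounded Lipschitz domain with connected boundary, \eqref{NP} is uniquely solvable for $1<p\le2$ if $d=2,3$, and for $\frac{2(d-1)}{d+1}-\e<p\le2$ if $d\ge4$. This is due to Fabes, Kenig and Verchota \cite{FKV} and to Mitrea and Wright \cite{MW}. We quote this result, as \cite{GS} does. Our proof for $p>2$ uses only its case $p=2$, and only in $\Omega$ itself.
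\end{remark}

The method also applies to the inhomogeneous problem. Given a bounded linear functional $\Lambda$ on $W^{1,p'}(\Omega;\R^d)$ that vanishes on constants, one looks for $(u,\phi)\in W^{1,p}(\Omega;\R^d)\times L^p(\Omega)$ with
\begin{equation}\label{weak}
\dv u=0,\qquad \int_\Omega(\nabla u\cdot\nabla\varphi-\phi\dv\varphi)=\Lambda(\varphi)\quad\text{for all }\varphi\in W^{1,p'}(\Omega;\R^d).
\end{equation}

\begin{thm}\label{W1p}
Let $\Omega\subset\R^d$ be a bounded convex domain, and let $|\frac1p-\frac12|<\frac14+\frac1{2d}$. Then \eqref{weak} has exactly one solution, modulo constants in $u$, and $\|\nabla u\|_{L^p(\Omega)}+\|\phi\|_{L^p(\Omega)}\le C\|\Lambda\|$.
\end{thm}

\begin{remark}
Take $\Lambda(\varphi)=\int_\Omega(F\cdot\varphi-f\cdot\nabla\varphi)+\langle g,\varphi\rangle$ with $f,F\in L^p(\Omega)$ and $g\in B^{-1/p,p}(\bO)$. By the trace theorem we recover the second theorem of \cite{GS}, whose range for $d\ge3$ is $|\frac1p-\frac12|<\frac1d+\e$.
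\end{remark}

For Laplace's equation in convex domains, Kim and Shen \cite{KS} derived $L^p$ Neumann estimates from the $W^{2,2}$ estimate by means of square functions. The full range $1<p<\infty$ was reached in \cite{GS10}; see also Maz'ya's gradient bound \cite{Mazya}.

For the Stokes equations, the $W^{2,2}$ estimate under Neumann conditions comes from Grisvard's formula \cite{Grisvard}, as shown by Tolksdorf \cite{Tolksdorf} and in \cite{GS}. The proof in \cite{GS} then follows \cite{KS}. A solid reverse H\"older inequality is derived and self-improved. It is transferred to the boundary through the square function estimates of \cite{Dahlberg,BS} and a weighted bound for $\nabla^2u$ and $\nabla\phi$. The result is self-improved again and inserted into the real variable theorem of \cite{Shen07}. Recently Miao and Peng \cite{MP} kept this scheme and strengthened its first step by using a power of $|\nabla u-\phi I|$ as a multiplier. Their upper bound is $\frac{2(d-1)}{d-2}+\frac{2(d+1)}{d(d-1)(d-2)}$, which is $16/3$ for $d=3$. They also treat some nonconvex domains.

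We now outline our proof. It deals with a single scalar function and its ordinary $d$-dimensional maximal function,
\begin{equation}\label{Q}
Q=|\nabla u|^2+\phi^2,\qquad \M Q(x)=\sup_{r>0}\ r^{-d}\int_{\Omega\cap B(x,r)}Q .
\end{equation}
There are two observations. The first is that $Q$ itself belongs to $W^{1,2}$ near any part of the boundary where $g=0$. The idea of a nonlinear multiplier is that of \cite{MP}. With the multiplier $Q$ in place of a power of $|\nabla u-\phi I|^2=|\nabla u|^2+d\phi^2$, the computation reduces to completing a square, in every dimension.

The second is that one should estimate the restriction of $\M Q$ to $\bO$. It dominates $Q^*$, and it is controlled by the supremum of $Q$ along rays from an interior point. The fundamental theorem of calculus bounds that supremum by $\nabla Q$, so no square function is needed. The Cauchy and Sobolev inequalities enter here as in Shen's work \cite{Shen19} on the Dirichlet problem, with integration along rays in place of Hardy's inequality. We finish with the good-$\lambda$ argument of Caffarelli and Peral \cite{CP} (see also \cite{Wang,Shen07}), which for $\M Q$ is short enough to give in full.

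Besides Remark \ref{known}, we use only textbook real analysis and the classical regularity of Stokes solutions in the interior and near a smooth boundary.

\section{$W^{1,2}$ estimates for $Q$}

In this section we bound $\nabla Q$ where the Neumann data vanish. After a translation and a dilation we may assume that
\[
B(0,2)\subset\Omega\subset B(0,R).
\]
Write $D(x,r)=B(x,r)\cap\Omega$ and $I(x,r)=B(x,r)\cap\bO$. Constants $C$ depend only on $d$, $\Omega$ and the exponents involved. A fraction with denominator $d-2$ means $\infty$ when $d=2$.

To a pair $(u,\phi)$ we attach the function $Q$ in \eqref{Q} and the matrix $T_{\alpha j}=\partial_ju_\alpha-\phi\,\delta_{\alpha j}$. We call $(u,\phi)\in W^{1,2}(U;\R^d)\times L^2(U)$ a \emph{homogeneous solution in a ball $B$} if $\dv u=0$ in $U$ and
\[
\int_U T\cdot\nabla\varphi=0\quad\text{for all }\varphi\in C_0^\infty(B;\R^d).
\]
This is the weak form of the Stokes equations in $U\cap B$ with $Tn=0$ on $\partial U\cap B$. If $\partial U$ is $C^\infty$, such a pair is $C^\infty$ on $\overline U\cap B$; see \cite{GM} or \cite[Section IV.7]{BF}.

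Fix $\xi\in C_0^\infty(B(0,2))$ with $0\le\xi\le1$ and $\xi=1$ on $B(0,1)$.

\begin{thm}\label{local}
Let $x_0\in\overline\Omega$ and $0<r\le\frac12$. Let $(u,\phi)$, defined on $\Omega$, be a homogeneous solution in $B(x_0,2r)$. Put
\begin{equation}\label{V}
\eta(x)=\xi\Big(\frac{x-x_0}{r}\Big)^{d+1},\qquad V=\eta Q,\qquad m=r^{-d}\int_{D(x_0,2r)}Q .
\end{equation}
Then, for $2\le q<\frac{2d}{d-2}$,
\begin{equation}\label{Vest}
\|\nabla V\|_{L^2(\Omega)}\le Cr^{\frac d2-1}m,\qquad \|V\|_{L^q(\Omega)}\le Cr^{\frac dq}m .
\end{equation}
\end{thm}

The theorem rests on the following Caccioppoli inequality for $Q$.

\begin{lemma}\label{cacc}
Let $U$ be a bounded convex domain with $C^\infty$ boundary. Let $(u,\phi)$, defined on $U$, be a homogeneous solution in $B$. Then
\[
\|\nabla(\eta Q)\|_{L^2(U)}\le17\,\|Q\nabla\eta\|_{L^2(U)}\quad\text{for all }\eta\in C_0^\infty(B).
\]
\end{lemma}

\begin{proof}
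We sum over repeated indices. Set
\[
X_i=T_{\alpha j}\,\partial_jT_{\alpha i},\qquad Y_i=\partial_j\phi\,\partial_ju_i,\qquad H=|\nabla^2u|^2+|\nabla\phi|^2 .
\]
Since $\partial_iT_{\alpha i}=0$ and $\dv u=0$,
\begin{align*}
X_i&=(\partial_ju_\alpha-\delta_{\alpha j}\phi)(\partial_i\partial_ju_\alpha-\delta_{\alpha i}\partial_j\phi)=\tfrac12\partial_iQ-Y_i,\\
\dv X&=(\partial_i\partial_ju_\alpha-\delta_{\alpha j}\partial_i\phi)(\partial_i\partial_ju_\alpha-\delta_{\alpha i}\partial_j\phi)=H .
\end{align*}
Both $|Y|$ and $\frac12|\nabla Q|$ are at most $\sqrt{QH}$. Hence $|X|\le2\sqrt{QH}$, and
\begin{equation}\label{key}
\dv(QX)=QH+\tfrac12|\nabla Q-Y|^2-\tfrac12|Y|^2\ \ge\ \tfrac12QH .
\end{equation}
On $\partial U\cap B$ each row $T_\alpha$ of $T$ satisfies $T_\alpha\cdot n=0$. We may therefore differentiate this relation in the direction $T_\alpha$. By convexity,
\[
X\cdot n=-T_\alpha\cdot(T_\alpha\cdot\nabla)n\le0 .
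\]
Multiplying \eqref{key} by $\eta^2$ and integrating by parts, we get
\[
\frac12\int_U\eta^2QH\le-2\int_U\eta\,QX\cdot\nabla\eta\le4\,\|\eta\sqrt{QH}\|_{L^2(U)}\|Q\nabla\eta\|_{L^2(U)} .
\]
Thus $\|\eta\nabla Q\|_{L^2(U)}\le2\|\eta\sqrt{QH}\|_{L^2(U)}\le16\|Q\nabla\eta\|_{L^2(U)}$.
\end{proof}

To pass to nonsmooth domains we recall how weak solutions are built in a bounded convex domain $U$. Let $Kh$ be the gradient of the Newtonian potential of $h1_U$. Then $\dv Kh=h$ in $U$, and $\|\nabla Kh\|_{L^q(U)}\le C(d,q)\|h\|_{L^q(U)}$ for $1<q<\infty$. Given $f\in L^2(U;\R^{d\times d})$, let $\nabla u$ be its orthogonal projection onto the gradients of divergence-free fields in $W^{1,2}(U;\R^d)$. Define $\phi\in L^2(U)$ by
\begin{equation}\label{pressure}
\int_U\phi h=\int_U(\nabla u-f)\cdot\nabla Kh\quad\text{for all }h\in L^2(U).
\end{equation}
Since $\varphi-K\dv\varphi$ is divergence-free, we obtain
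\begin{equation}\label{proj}
\int_UT\cdot\nabla\varphi=\int_Uf\cdot\nabla\varphi\quad\text{for all }\varphi\in W^{1,2}(U;\R^d).
\end{equation}

\begin{proof}[Proof of Theorem \ref{local}]
Let $B=B(x_0,2r)$.

\emph{Step 1.} We first prove \eqref{Vest} with $\Omega$ replaced by a smooth convex domain $U$ such that $\Omega\subset U\subset B(0,R+3)$, with $C$ independent of $U$. Norms in this step are taken over $U\cap B$. The function $V$ vanishes outside $B$, and so on at least half of $B(0,2)$. Hence the Sobolev inequality
\begin{equation}\label{sob}
\|V\|_q\le C(d,q,R)\,r^{1+\frac dq-\frac d2}\|\nabla V\|_2,\qquad 2\le q<\tfrac{2d}{d-2},
\end{equation}
holds \cite[Lemmas 7.12 and 7.16]{GT}. It is therefore enough to bound $\|\nabla V\|_2$, which is finite by smoothness. Since $|\nabla\eta|\le Cr^{-1}\eta^{d/(d+1)}$, Lemma \ref{cacc}, H\"older's inequality and \eqref{sob} give
\[
\|\nabla V\|_2\le\frac Cr\big\|V^{\frac d{d+1}}Q^{\frac1{d+1}}\big\|_2
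\le\frac Cr\|V\|_{\frac{2d}{d-1}}^{\frac d{d+1}}\|Q\|_1^{\frac1{d+1}}
\le\frac Cr\big(r^{\frac12}\|\nabla V\|_2\big)^{\frac d{d+1}}\|Q\|_1^{\frac1{d+1}} .
\]
Thus $\|\nabla V\|_2\le Cr^{-1-d/2}\|Q\|_1$, as required.

\emph{Step 2.} Mollify $\dist(\cdot,\Omega)$ at scale $1/k$, and let $U_k$ be the set where the result is less than $2/k$. Then $U_k$ is smooth and convex, contains $\Omega$, and lies within distance $3/k$ of $\Omega$. Let $(u_k,\phi_k)$ be the solution of \eqref{proj} in $U_k$ with $f=(\nabla u-\phi I)1_\Omega$. It is a homogeneous solution in $B$, so Step 1 applies to it.

Extend $u$ to a function in $W^{1,2}(\R^d;\R^d)$, and extend $\phi$ by zero. Put $v=u_k-u$, $\pi=\phi_k-\phi$ and $\e_k=\|\nabla u\|_{L^2(U_k\setminus\Omega)}$, so that $\e_k\to0$. With norms in $L^2(U_k)$, we have $\|\dv v\|\le C\e_k$ and
\[
\int_{U_k}(\nabla v\cdot\nabla\varphi-\pi\dv\varphi)=-\int_{U_k\setminus\Omega}\nabla u\cdot\nabla\varphi
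\quad\text{for all }\varphi\in W^{1,2}(U_k;\R^d).
\]
The choices $\varphi=K\pi$ and $\varphi=v$ give
\[
\|\pi\|\le C(\|\nabla v\|+\e_k),\qquad \|\nabla v\|^2\le C\e_k(\|\pi\|+\|\nabla v\|).
\]
Hence $\|\nabla v\|+\|\pi\|\le C\e_k$, and so $Q_k1_{U_k}\to Q1_\Omega$ in $L^1(\R^d)$. The bounds of Step 1 for $\eta Q_k$ now yield \eqref{Vest} by weak lower semicontinuity.
\end{proof}

\section{Nontangential-maximal-function estimates}

Here we prove Theorem \ref{main}. Recall that $\sigma(I(z,r))\approx r^{d-1}$ for $z\in\bO$ and $0<r\le2R$. The Hardy--Littlewood theorem therefore applies to
\[
M_\sigma h(z)=\sup_{r>0}\ r^{1-d}\int_{I(z,r)}|h|\,d\sigma .
\]
We use polar coordinates $x=tz$, with $z\in\bO$ and $0<t<1$. In these coordinates
\begin{equation}\label{polar}
dx=t^{d-1}(z\cdot n)\,dt\,d\sigma(z),\qquad 2\le z\cdot n\le R .
\end{equation}
By convexity $\delta(tz)\ge2(1-t)$, while $|z-tz|\le R(1-t)$. In particular $tz\in\Gamma(z)$, as we take $C_0\ge R$. For a continuous function $v\ge0$ on $\Omega$, put $v^+(z)=\sup_{0<t<1}v(tz)$.

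\begin{lemma}\label{ray}
For $x_0\in\bO$ and $r>0$,
\[
\int_{D(x_0,r)}v\le Rr\int_{I(x_0,(R+1)r)}v^+\,d\sigma .
\]
Consequently $\sigma\{\M v>\lambda\}\le C\lambda^{-s}\int_{\bO}(v^+)^s\,d\sigma$ for $\lambda>0$ and $1\le s<\infty$.
\end{lemma}

\begin{proof}
If $tz\in D(x_0,r)$, then $1-t\le\delta(tz)<r$, and so $|z-x_0|<(R+1)r$. The first claim now follows from \eqref{polar}. It shows that $\M v\le CM_\sigma(v^+)$ on $\bO$, which gives the second.
\end{proof}

\begin{lemma}\label{two}
Let $(u,\phi)$ be the solution of \eqref{NP} with $p=2$ and data $g$. Let $x_0\in\bO$ and $r,\lambda>0$. Then
\begin{equation}\label{L2}
\sigma\{\M Q>\lambda\}\le\frac C\lambda\int_{\bO}|g|^2\,d\sigma,\qquad
\int_{D(x_0,r)}Q\le Cr\int_{\bO}|g|^2\,d\sigma .
\end{equation}
If moreover $r\le\frac12$ and $g=0$ on $I(x_0,2r)$, then, with $V$ and $m$ as in \eqref{V},
\begin{equation}\label{Ls}
\sigma\{\M V>\lambda\}\le Cr^{d-1}(m/\lambda)^s\qquad\text{for }2\le s<\tfrac{2(d-1)}{d-2}.
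\end{equation}
\end{lemma}

\begin{proof}
Since $Q^+\le Q^*$, the estimate \eqref{est} for $p=2$ gives $\int Q^+d\sigma\le C\int|g|^2d\sigma$. So \eqref{L2} follows from Lemma \ref{ray}. In particular $(u,\phi)\in W^{1,2}(\Omega;\R^d)\times L^2(\Omega)$.

Apply the divergence theorem in $t\Omega$, whose normal at $tz$ is $n(z)$, and let $t\to1$. By dominated convergence, $\int_\Omega T\cdot\nabla\varphi=\int_{\bO}g\cdot\varphi\,d\sigma$ for all $\varphi\in C_0^\infty(\R^d;\R^d)$. Thus Theorem \ref{local} applies under the additional hypotheses. The function $V$ is smooth in $\Omega$ and vanishes on $B(0,1)$, so
\[
V^+(z)^s\le sR\int_{1/R}^1\big(V^{s-1}|\nabla V|\big)(tz)\,dt .
\]
We integrate in $z$ and use \eqref{polar}. Since $2\le2s-2<\frac{2d}{d-2}$, \eqref{Vest} gives
\[
\int_{\bO}(V^+)^s\,d\sigma\le C\int_\Omega V^{s-1}|\nabla V|
\le C\|V\|_{L^{2s-2}(\Omega)}^{s-1}\|\nabla V\|_{L^2(\Omega)}\le Cr^{d-1}m^s .
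\]
Lemma \ref{ray} now yields \eqref{Ls}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{known} we may assume $2<p<\frac{4(d-1)}{d-2}$. Uniqueness follows from the case $p=2$. Let $g\in L^p(\bO;\R^d)$ have mean zero, and let $(u,\phi)$ be its $L^2$ solution. Since $\phi$ is harmonic and $\nabla u$ is biharmonic, $Q(x)\le C\delta(x)^{-d}\int_{B(x,\delta(x))}Q$. Hence $Q^*\le C\M Q$ on $\bO$, and it suffices to show that
\begin{equation}\label{goal}
\int_{\bO}(\M Q)^{p/2}\,d\sigma\le C\int_{\bO}|g|^p\,d\sigma .
\end{equation}

Fix $s$ with $\max(2,\frac p2)<s<\frac{2(d-1)}{d-2}$. The sets $E_\lambda=\{z\in\bO:\M Q(z)>\lambda\}$ are relatively open. By \eqref{L2} there is $\lambda_0=C\|g\|_{L^2(\bO)}^2$ such that, for $\lambda>\lambda_0$, the set $E_\lambda$ contains no surface ball $I(z,\frac1{14})$ with $z\in\bO$. We claim that for $\lambda>\lambda_0$ and $A>7^d$,
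\begin{equation}\label{good}
\sigma(E_{A\lambda})\le CA^{-s}\sigma(E_\lambda)+\sigma\{M_\sigma(|g|^2)>A^{-s}\lambda\},
\end{equation}
with $C$ independent of $A$ and $\lambda$.

Let $z\in E_{A\lambda}$ satisfy $M_\sigma(|g|^2)(z)\le A^{-s}\lambda$. Let $x_0$ be a point of $\bO\setminus E_\lambda$ nearest to $z$, and put $\rho=|z-x_0|$ and $r=7\rho$. Then $0<r<\frac12$ and $I(z,\rho)\subset E_\lambda$. By Vitali's lemma, the set of all such $z$ is covered by balls $I(z_j,5\rho_j)$ for which the $I(z_j,\rho_j)$ are disjoint. So \eqref{good} will follow from
\begin{equation}\label{ball}
\sigma\big(E_{A\lambda}\cap I(z,5\rho)\big)\le CA^{-s}\rho^{d-1}.
\end{equation}

Write $g=g_1+g_2$, where $g_1$ equals $g$ on $I(x_0,2r)$, is constant on the rest of $\bO$, and has mean zero. The rest of $\bO$ has measure bounded below, and $I(x_0,2r)\subset I(z,15\rho)$. Hence
\begin{equation}\label{g1}
\int_{\bO}|g_1|^2\,d\sigma\le C\int_{I(z,15\rho)}|g|^2\,d\sigma\le CA^{-s}\lambda\rho^{d-1}.
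\end{equation}
Let $Q_1,Q_2$ belong to the $L^2$ solutions with data $g_1,g_2$, and define $V$ and $m$ by \eqref{V} with $Q_2$ in place of $Q$. From $\M Q(x_0)\le\lambda$, \eqref{L2} and \eqref{g1} we get
\[
m\le2r^{-d}\int_{D(x_0,2r)}(Q+Q_1)\le C\lambda .
\]
Now let $y\in E_{A\lambda}\cap I(z,5\rho)$. If $\tau\ge\rho$, then $D(y,\tau)\subset D(x_0,7\tau)$, so $\tau^{-d}\int_{D(y,\tau)}Q\le7^d\lambda<A\lambda$. If $\tau<\rho$, then $D(y,\tau)$ lies in $D(x_0,r)$, where $Q\le2Q_1+2V$. Therefore
\[
\M Q_1(y)>A\lambda/4\qquad\text{or}\qquad\M V(y)>A\lambda/4 .
\]
The first alternative holds on a set of measure at most $CA^{-s}\rho^{d-1}$, by \eqref{L2} and \eqref{g1}. So does the second, by \eqref{Ls}. This proves \eqref{ball}, and with it \eqref{good}.

Finally, let $J(L)=\int_0^L\lambda^{p/2-1}\sigma(E_\lambda)\,d\lambda$, which is finite and increasing in $L$. Multiply \eqref{good} by $\lambda^{p/2-1}$ and integrate over $(0,L)$, using instead $\sigma(E_{A\lambda})\le\sigma(\bO)$ when $\lambda\le\lambda_0$. Since $M_\sigma$ is bounded on $L^{p/2}(\bO)$,
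\[
A^{-p/2}J(AL)\le CA^{-s}J(L)+C\lambda_0^{p/2}+C_A\int_{\bO}|g|^p\,d\sigma .
\]
As $s>p/2$, we can fix $A$ so large that the first term on the right is absorbed by the left side. Also $\lambda_0^{p/2}\le C\int|g|^pd\sigma$. Letting $L\to\infty$ gives \eqref{goal}.
\end{proof}

\section{$W^{1,p}$ estimates}

We obtain Theorem \ref{W1p} by measuring the level sets of $\M Q$ in $\overline\Omega$ instead of $\bO$.

\begin{proof}[Proof of Theorem \ref{W1p}]
The hypothesis on $p$ says that both $p$ and $p'$ are less than $\frac{4d}{d-2}$. By Poincar\'e's inequality and the Hahn--Banach theorem, $\Lambda(\varphi)=\int_\Omega f\cdot\nabla\varphi$ for some $f$ with $\|f\|_{L^p(\Omega)}\le C\|\Lambda\|$. When $f\in L^2$, the pair $(u,\phi)$ in \eqref{proj}, with $U=\Omega$, satisfies
\begin{equation}\label{L2solid}
\int_\Omega Q\le C\int_\Omega|f|^2,\qquad\text{and hence}\qquad
|\{\M Q>\lambda\}|\le\frac C\lambda\int_\Omega|f|^2 .
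\end{equation}
This gives existence and the estimate for $p=2$. If moreover $f=0$ on $D(x_0,2r)$, where $x_0\in\overline\Omega$ and $r\le\frac12$, then \eqref{Vest} and the maximal theorem give
\begin{equation}\label{Lssolid}
|\{\M V>\lambda\}|\le Cr^d(m/\lambda)^s\qquad\text{for }2\le s<\tfrac{2d}{d-2}.
\end{equation}

Let $p>2$, and fix $s$ with $\max(2,\frac p2)<s<\frac{2d}{d-2}$. In the proof of \eqref{goal} replace
\[
\bO,\ \ \sigma,\ \ I(x,\tau),\ \ \rho^{d-1},\ \ M_\sigma,\ \ g
\qquad\text{by}\qquad
\overline\Omega,\ \ dx,\ \ B(x,\tau)\cap\overline\Omega,\ \ \rho^d,\ \ \M,\ \ f,
\]
and take $f_1=f1_{D(x_0,2r)}$. With \eqref{L2solid} and \eqref{Lssolid} in place of \eqref{L2} and \eqref{Ls}, that proof yields $\int_\Omega(\M Q)^{p/2}\le C\int_\Omega|f|^p$. Since $Q\le C\M Q$ a.e., this is the required estimate.

Let $p<2$. The map $f\mapsto\nabla u$ is an orthogonal projection that is bounded on $L^{p'}$. By duality, $\|\nabla u\|_{L^p}\le C\|f\|_{L^p}$ for $f\in L^2$. By \eqref{pressure}, $\|\phi\|_{L^p}\le C\|\nabla u-f\|_{L^p}$. Existence and the estimate for all $f\in L^p$ follow by density.

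For uniqueness, let $(u,\phi)$ solve \eqref{weak} with $\Lambda=0$. Given $h\in L^{p'}(\Omega;\R^{d\times d})$, let $v\in W^{1,p'}$ be the velocity constructed above for the data $h$. Both $u$ and $v$ are divergence-free, so $\int_\Omega h\cdot\nabla u=\int_\Omega\nabla v\cdot\nabla u=0$. Hence $\nabla u=0$. Taking $\varphi=K\psi$ in \eqref{weak}, with $\psi\in L^{p'}(\Omega)$ arbitrary, we get $\phi=0$.
\end{proof}

\end{document}
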